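\documentclass[11pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{dsfont}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\un}{\mathds{1}}
\newcommand{\card}{\textup{Card}}

\title{The Bogomolny--Schmit constant lies between $0.0288$ and $0.196$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}
The \textbf{random monochromatic plane wave} is the smooth centred Gaussian field $f$ on $\R^2$ such that $\E[f(x)f(y)]=J_0(|x-y|)$. Here and below, $J_n$ is the Bessel function of the first kind of order $n$. The connected components of $\{f\neq0\}$ are the nodal domains of $f$, and we write $N(R,f)$ for the number of those contained in the disc $B(0,R)$.

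By the work of Nazarov and Sodin \cite{ns09,ns16}, nodal domains have a positive asymptotic density. Its usual normalisation,
\begin{equation}\label{e.def}
\nu_{BS}=4\pi\lim_{R\to\infty}\frac{\E N(R,f)}{\pi R^2},
\end{equation}
is known as the \emph{Bogomolny--Schmit constant}, or Nazarov--Sodin constant. A percolation heuristic led Bogomolny and Schmit \cite{bs} to predict the value $(3\sqrt3-5)/\pi\simeq0.0624$, whereas large simulations \cite{konrad,bk} give $\nu_{BS}\simeq0.0589$. To our knowledge, the best proved bounds are
\[
1.39\times10^{-4}\leq\nu_{BS}\leq\frac1{\sqrt2\,\pi}\simeq0.225
\]
(see the discussions in \cite{dce,sartori}). The lower bound is the theorem of Ingremeau and Rivera \cite{ir}. The upper bound is credited to Krishnapur in \cite{bourgain}, and can be obtained by counting the points where the nodal set has a given tangent direction (see also \cite{kw}).

Our main result multiplies the lower bound by more than $200$, and brings it to almost $49\%$ of the simulated value. Let $\nu_0$ be defined as in \eqref{e.def}, but counting only the simply connected nodal domains. This limit exists by \cite{sw}.

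\begin{theorem}\label{t.main}
\[
\nu_{BS}\geq\nu_0\geq0.0288 .
\]
\end{theorem}

A short independent argument also improves the upper bound.

\begin{theorem}\label{t.upper}
\[
\nu_{BS}\leq0.196 .
\]
\end{theorem}

The ratio between the two bounds thus drops from more than $1600$ to less than $7$. It also follows that the proportion $\nu_0/\nu_{BS}$ of simply connected domains exceeds $1/7$. De Courcy-Ireland and Eswarathasan \cite{dce} proved that it exceeds $10^{-5}$, and the simulations reported in \cite{sw} give about $0.91$.

We do not determine $\nu_{BS}$, and our bounds are too far apart to decide between $0.0589$ and $0.0624$. Indeed, Theorem~\ref{t.main} only counts domains that fit in a disc of radius $3.6$. We detect them as in \cite{ir}: in the spirit of the barrier method of \cite{ns09}, we look for a circle on which $f$ has constant sign, and we control its sign changes by a first moment. The gain has two sources. First, we centre the circles at critical points of $f$ and show that no domain is counted twice, which replaces the area estimate of \cite{ir}. Second, in \cite{ir} the first moment bound is used only when the value at the centre exceeds a fixed threshold, equal to $3.35$. Our threshold is a Sobolev norm of the oscillating part of $f$ on the circle, so that extrema of moderate height contribute as well. This is close in spirit to the tube inequality of Hotelling and Naiman \cite{hotelling,naiman}, which is a first moment bound at a fixed value of the norm. The resulting expectation has a closed form (Lemma~\ref{l.exact}), and the proof needs neither simulation nor numerical integration.

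The following standard facts will be used throughout.
\begin{itemize}
\item Almost surely, $\Delta f+f=0$ and $0$ is a regular value of $f$.
\item Like any solution of this equation, $f$ has an expansion in polar coordinates around any given point,
\begin{equation}\label{e.series}
f(\rho,\theta)=X_0J_0(\rho)+\sqrt2\sum_{n\geq1}J_n(\rho)\left(X_n\cos n\theta+Y_n\sin n\theta\right),
\end{equation}
which can be differentiated term by term. Around the origin, the coefficients are independent standard Gaussian variables (see \cite{ir,dce}).
\item (Kac--Rice formula.) Let $V:\R^2\to\R^2$ be a smooth field such that $(f,V)$ is Gaussian and stationary, and such that $V(0)$ has a density $p$. Let $r>0$ and let $\mathcal O$ be an open subset of $C^1(\overline{B(0,r)})$. Then the expected number, per unit area, of points $x$ with $V(x)=0$ and $f(x+\cdot)\in\mathcal O$ is
\begin{equation}\label{e.kr}
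p(0)\,\E\left[\,|\det DV(0)|\,\un_{[f\in\mathcal O]}\ \middle|\ V(0)=0\right].
\end{equation}
This follows from Theorems 6.2 and 6.4 and Proposition 6.5 of \cite{aw}, since the indicator of $\mathcal O$ is an increasing limit of continuous functions.
\end{itemize}

\section{Proof of Theorem \ref{t.main}}
We define a family of critical points that lie in distinct nodal domains, and then estimate its density. Throughout, $r=3.6$. This radius lies between the first zero of $J_0$ and the first positive zero $j_{1,1}\simeq3.83$ of $J_1$, so that $J_0(r)<0$ and $J_n(r)>0$ for $n\geq1$. We have
\[
J_0(r)=-0.39176898\ldots,\qquad J_2(r)=0.44480539\ldots,\qquad J_3(r)=0.39876267\ldots
\]
In this section, sums and products over $n$ run over $n\geq2$ unless stated otherwise. Set
\[
c_n=\frac{2J_n(r)^2}{J_0(r)^2},\qquad\beta_n=1+\frac{n^2}{36},\qquad
g(\theta)=\sum_n\sqrt{c_n}\left(X_n\cos n\theta+Y_n\sin n\theta\right).
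\]
We will use the three random variables $M$, $W$ and $T\geq0$ given by
\[
M=\max_\theta g(\theta),\qquad W=\frac{X_2^2+Y_2^2}2,\qquad
T^2=\sum_n\beta_nc_n(X_n^2+Y_n^2)=\frac1\pi\int_0^{2\pi}\Big(g^2+\frac{g'^2}{36}\Big)d\theta .
\]
Since $c_2>1$, we have $W\leq T^2$. Say that $x\in\R^2$ is a \emph{positive centre} if the expansion \eqref{e.series} of $f$ around $x$ satisfies
\[
X_1=Y_1=0\qquad\text{and}\qquad X_0>\max(M,T).
\]
A \emph{centre} is a positive centre of $f$ or of $-f$.

\begin{lemma}\label{l.centre}
Almost surely, the nodal domain of every centre $x$ is contained in $B(x,r)$, is simply connected, and contains no other centre.
\end{lemma}
\begin{proof}
By symmetry, assume that $x$ is a positive centre. Let $D$ be its nodal domain and use polar coordinates around $x$. We have $f(x)=X_0>0$ and
\[
f(r,\theta)=|J_0(r)|\left(g(\theta)-X_0\right)<0\quad\text{for all }\theta,
\]
so $D\subset B(x,r)$.

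If $D$ were not simply connected, some Jordan curve in $D$ would enclose a zero of $f$. As $0$ is a regular value, it would also enclose a negative nodal domain. The restrictions of $f$ to this domain and to $D$ would be two functions in $H^1_0(B(x,r))$, carried by disjoint sets, with Rayleigh quotient $1$. By the min-max principle, the second Dirichlet eigenvalue of $B(x,r)$ would be at most $1$. But this eigenvalue is $(j_{1,1}/r)^2>1$.

For the last assertion, we first show that
\begin{equation}\label{e.radial}
\partial_\rho f(\rho,\theta)<0\qquad\text{for all }\theta\text{ and all }0<\rho\leq r/2=1.8 .
\end{equation}
Since $\beta_n\geq1$, the Cauchy--Schwarz inequality gives
\[
\partial_\rho f(\rho,\theta)\leq-X_0J_1(\rho)+|J_0(r)|\,T\,\Big(\sum_n\frac{J_n'(\rho)^2}{J_n(r)^2}\Big)^{1/2}.
\]
For $\rho\leq1.8$ and $n\geq 2$, the power series of $J_1(\rho)$ and $J_n'(\rho)$ are alternating with decreasing terms. Hence
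\[
J_1(\rho)\geq\frac\rho2\Big(1-\frac{\rho^2}8\Big)\geq0.297\rho,\qquad
|J_n'(\rho)|\leq\frac{(\rho/2)^{n-1}}{2\,(n-1)!}\leq\frac{0.9^{n-2}}{4\,(n-1)!}\,\rho .
\]
For the same reason, $J_n(r)\geq\frac{1.8^n}{n!}\big(1-\frac{3.24}{n+1}\big)\geq\frac{1.8^n}{3\,n!}$ when $n\geq4$. The bound $J_n(r)\geq\frac{1.8^n}{3\,n!}$ also holds for $n=3$, by the value given above. So $|J_n'(\rho)|/J_n(r)$ is at most $0.57\rho$ for $n=2$, and at most $n2^{-n}\rho$ for $n\geq3$. Since $\sum_{n\geq3}n^24^{-n}=13/54$ and $0.392\,(0.57^2+13/54)^{1/2}<0.295$, we get
\[
\partial_\rho f(\rho,\theta)\leq(-0.297X_0+0.295\,T)\rho<0,
\]
which is \eqref{e.radial}. Now suppose that $y\neq x$ is a centre in $D$. Then $y$ is a positive centre and $|x-y|<r$. Apply \eqref{e.radial} at the midpoint of $[x,y]$, once around $x$ and once around $y$. The derivative of $f$ at this point in the direction $y-x$ is then both negative and positive, a contradiction.
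\end{proof}

Next, we bound the density of centres from below in terms of the crossings of $g$. For $u>0$, let
\[
K(u)=\tfrac12\,\card\{\theta\in[0,2\pi):\ g(\theta)=u\}.
\]
For $\lambda>0$ and $\mu>-1$, let
\[
F(\lambda,\mu)=\E\Big[e^{-\mu W}\int_T^\infty ue^{-\lambda u^2/2}\,du\Big],\qquad
G(\lambda,\mu)=\E\Big[e^{-\mu W}\int_T^\infty ue^{-\lambda u^2/2}K(u)\,du\Big].
\]
These are Laplace transforms of positive measures, and Lemma~\ref{l.exact} below shows that they are finite. They may therefore be differentiated under the integral sign. A dot will denote the action of $\partial_\mu-2\partial_\lambda$, followed by evaluation at $\mu=0$. In $F$ and $G$, this inserts the factor $u^2-W$ in the integral.

\begin{lemma}\label{l.density}
Let $\lambda_k=1+(2k+1)^2/16$. Then
\[
\nu_0\geq\frac1\pi\sum_{k=0}^2\left(\dot F(\lambda_k)-\dot G(\lambda_k)\right).
\]
\end{lemma}
\begin{proof}
Expanding \eqref{e.series} to second order at the origin, we find
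\[
\nabla f(0)=\frac1{\sqrt2}\begin{pmatrix}X_1\\Y_1\end{pmatrix},\qquad
\nabla^2f(0)=-\frac{X_0}2\begin{pmatrix}1&0\\0&1\end{pmatrix}+\frac{\sqrt2}4\begin{pmatrix}X_2&Y_2\\Y_2&-X_2\end{pmatrix}.
\]
Thus $\nabla f(0)$ has density $1/\pi$ at $0$ and is independent of $(X_0,M,T,W)$. Moreover, $\det\nabla^2f(0)=(X_0^2-W)/4$, which is positive when $X_0>T$. The function $|J_0(r)|g$ is obtained from $f(r,\cdot)$ by removing its Fourier modes of order $0$ and $1$, so the condition $X_0>\max(M,T)$ is open in $C^1(\overline{B(0,r)})$. By \eqref{e.kr} with $V=\nabla f$, the expected number of centres of either sign per unit area is
\[
\frac1{2\pi}\,\E\left[(X_0^2-W)\un_{[X_0>\max(M,T)]}\right].
\]
By Lemma~\ref{l.centre}, the centres in $B(0,R-r)$ belong to distinct simply connected nodal domains contained in $B(0,R)$. Letting $R\to\infty$ and integrating out $X_0$, we obtain
\begin{equation}\label{e.first}
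\nu_0\geq\sqrt{\frac2\pi}\ \E\Big[\int_T^\infty(u^2-W)\,e^{-u^2/2}\,\un_{[u>M]}\,du\Big].
\end{equation}
Note that $u^2-W\geq0$ on the whole range of integration.

We now use two pointwise inequalities. For $u>0$, Poisson summation gives
\[
\frac u{\sqrt{2\pi}}\sum_{k\geq0}e^{-(2k+1)^2u^2/32}=1+2\sum_{m\geq1}(-1)^me^{-8\pi^2m^2/u^2}\leq1,
\]
and therefore
\[
e^{-u^2/2}\geq\frac u{\sqrt{2\pi}}\sum_{k=0}^2e^{-\lambda_ku^2/2}.
\]
Also, $g$ is periodic with mean zero, so it takes every value in $(0,M)$ at least twice. Hence $\un_{[u>M]}\geq1-K(u)$ for all positive $u\neq M$. Inserting these two inequalities in \eqref{e.first}, in this order, proves the lemma.
\end{proof}

\begin{remark}
The inequality $\un_{[u>M]}\geq1-K(u)$ is wasteful at low levels, which $g$ typically crosses upwards about three times. The purpose of $T$ is to discard these levels. The radius $r$ and the weights $\beta_n$ were chosen to make the final constant large, and we do not claim that they are optimal.
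\end{remark}

We now compute $F$ and $G$. For $s>0$ and $\mu>-1$, set
\[
a_n=\frac{c_n}{1+s\beta_nc_n+\mu\un_{[n=2]}},\qquad
Z(s,\mu)=\E\big[e^{-sT^2/2-\mu W}\big]=\prod_n\frac{a_n}{c_n},
\]
and
\[
A=\sum_na_n,\qquad L=\sum_nn^2a_n,\qquad C=\sum_n\beta_na_n^2,\qquad q=1-\frac C{A^2}.
\]

\begin{lemma}\label{l.exact}
Let $\lambda>0$ and $\mu>-1$. The equation
\begin{equation}\label{e.s}
s=\lambda+\frac1{A(s,\mu)}
\end{equation}
has a unique positive solution $s$, which depends smoothly on $(\lambda,\mu)$. With $A$, $L$ and $q$ evaluated at this solution, we have $q>0$ and
\[
F(\lambda,\mu)=\frac{Z(\lambda,\mu)}\lambda,\qquad G(\lambda,\mu)=\frac{Z(s,\mu)}{sq}\sqrt{\frac LA}.
\]
\end{lemma}
\begin{proof}
As $s$ goes from $\lambda$ to $+\infty$, each $(s-\lambda)a_n$ increases strictly from $0$ to $1/\beta_n$. Since $1/\beta_2+1/\beta_3>1$, there is exactly one $s$ with $(s-\lambda)A=1$. At this point $\beta_na_n<1/s<A$, so $C<A^2$ and $q>0$. As $\partial_sA=-C$, we have $\partial_s(s-1/A)=q$, and smoothness follows from the implicit function theorem. The formula for $F$ is obtained by integrating in $u$.

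We turn to $G$. By the area formula,
\[
\int_T^\infty ue^{-\lambda u^2/2}K(u)\,du=\frac12\int_0^{2\pi}g\,e^{-\lambda g^2/2}\,|g'|\,\un_{[g>T]}\,d\theta .
\]
Rotations preserve the law of $g$ and leave $T$ and $W$ unchanged. Write $x_n=\sqrt{c_n}X_n$, $y_n=\sqrt{c_n}Y_n$ and $\tau=g(0)=\sum_nx_n$. Then $g'(0)=\sum_nny_n$ and
\[
G=\pi\,\E\left[e^{-\mu W}\,\tau e^{-\lambda\tau^2/2}\,|g'(0)|\,\un_{[\tau>T]}\right].
\]
Let $\widetilde\prob$ be the probability measure with density $e^{-sT^2/2-\mu W}/Z(s,\mu)$ with respect to $\prob$. Under $\widetilde\prob$, the variables $x_n$ and $y_n$ are independent centred Gaussians of variance $a_n$, and
\[
G=\pi Z(s,\mu)\,\widetilde\E\left[\tau\,e^{-\lambda\tau^2/2+sT^2/2}\,|g'(0)|\,\un_{[\tau>T]}\right].
\]
Put $z_n=x_n-a_n\tau/A$. Under $\widetilde\prob$, the variable $\tau$ has variance $A$, and $\tau$, $z=(z_n)$ and $y=(y_n)$ are independent. In these coordinates, $\tau^2-T^2=Q(\tau)$, where
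\[
Q(t)=qt^2-2\ell t-T_0^2,\qquad\ell=\frac1A\sum_n\beta_na_nz_n,\qquad T_0^2=\sum_n\beta_n(z_n^2+y_n^2).
\]
Almost surely $Q(0)<0$, so $Q$ has a single positive root $t_+$, and $\tau>T$ if and only if $\tau>t_+$. We integrate out $\tau$. By \eqref{e.s}, the total exponent is $-\lambda\tau^2/2+sT^2/2-\tau^2/(2A)=-sQ(\tau)/2$, so
\begin{equation}\label{e.G}
G=\frac{\pi Z(s,\mu)}{\sqrt{2\pi A}}\ \widetilde\E\Big[|g'(0)|\int_{t_+}^\infty t\,e^{-sQ(t)/2}\,dt\Big].
\end{equation}
We have $t=Q'(t)/(2q)+\ell/q$, and $Q'(t)=2\sqrt{\ell^2+q(T_0^2+Q(t))}$ for $t>t_+$. The substitution $v=Q(t)$ gives
\[
\int_{t_+}^\infty t\,e^{-sQ(t)/2}\,dt=\frac1{sq}+\frac\ell{2q}\int_0^\infty\frac{e^{-sv/2}\,dv}{\sqrt{\ell^2+q(T_0^2+v)}} .
\]
The last term is at most $1/(sq)$ in absolute value, and it is odd in $z$. Since $z$ is symmetric and independent of $y$, and $g'(0)$ depends only on $y$, this term does not contribute to \eqref{e.G}. We conclude using $\widetilde\E|g'(0)|=\sqrt{2L/\pi}$.
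\end{proof}

It remains to evaluate the six numbers in Lemma~\ref{l.density}. Logarithmic differentiation of the formulas of Lemma~\ref{l.exact} gives
\begin{align*}
\frac{\dot F}F&=\frac2\lambda+2\sum_n\frac{\beta_nc_n}{1+\lambda\beta_nc_n}-\frac1{1+\lambda\beta_2c_2},\\
\frac{\dot G}G&=-\dot s\Big(\frac1s+\sum_n\beta_na_n\Big)-\frac{a_2}{c_2}+\frac{\dot L}{2L}-\frac{\dot A}{2A}-\frac{\dot q}q .
\end{align*}
Here $\dot A=\sum_n\dot a_n$, $\dot L=\sum_nn^2\dot a_n$, and
\[
\dot a_n=-\dot s\,\beta_na_n^2-\frac{a_2^2}{c_2}\un_{[n=2]},\qquad
\dot q=\frac{2C\dot A}{A^3}-\frac2{A^2}\sum_n\beta_na_n\dot a_n,\qquad
\dot s=-\frac1q\Big(2-\frac{a_2^2}{c_2A^2}\Big).
\]
The last identity comes from $\dot s=-2-\dot A/A^2$, which is the derivative of \eqref{e.s}.

The only numerical inputs are the $c_n$. Their rounded values are
\[
\begin{array}{lll}
c_2=2.578161,&c_3=2.072044,&c_4=0.6295374,\\
c_5=0.1047992,&c_6=0.0111953,&c_7=8.3902\times10^{-4},\\
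c_8=4.674\times10^{-5},\quad&c_9=2.02\times10^{-6},\quad&c_{10}=6.9\times10^{-8}.
\end{array}
\]
The remaining ones satisfy $\sum_{n\geq11}n^2c_n<5\times10^{-7}$, because $|J_n(r)|\leq1.8^n/n!$. Substituting in the formulas above, at $\mu=0$, yields the following table. Each entry is accurate to within two units of its last digit.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|ccc}
&\lambda_0=17/16&\lambda_1=25/16&\lambda_2=41/16\\\hline
1/Z(\lambda,0)&36.3831&88.7510&328.127\\
\dot F/F&5.70428&4.24678&2.86256\\\hline
s&2.05138&2.82944&4.35852\\
1/Z(s,0)&178.272&435.457&1616.33\\
A&1.011245&0.789305&0.556786\\
L&10.3187&8.3578&6.1996\\
q&0.63741&0.64725&0.65966\\
\sum_n\beta_na_n&1.29788&1.02147&0.72900\\
-\dot s&3.05406&3.01289&2.96255\\
\dot A&1.07790&0.63103&0.29840\\
\dot L&9.5869&5.8542&2.9340\\
-\dot q&0.04116&0.02822&0.01657\\
\dot G/G&5.30332&4.02666&2.75903\\\hline
\dot F&0.147561&0.030624&0.003404\\
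\dot G&0.072675&0.016431&0.001981
\end{array}
\]
The last two rows show that $\sum_{k=0}^2\big(\dot F(\lambda_k)-\dot G(\lambda_k)\big)\geq0.090502-0.000012=0.09049$. By Lemma~\ref{l.density},
\[
\nu_{BS}\geq\nu_0\geq\frac{0.09049}\pi>0.0288,
\]
and Theorem~\ref{t.main} is proved.

\section{Proof of Theorem \ref{t.upper}}
The bound $1/(\sqrt2\,\pi)$ reflects the fact that $\partial_2f$ vanishes at least twice on every closed nodal line. By the classical comparison argument of Sturm, the same is true of any solution of $\Delta h+h=0$. We will choose a solution that has fewer zeros than $\partial_2 f$ on the nodal set.

\begin{lemma}\label{l.sturm}
Almost surely, for every $R>0$ and every real solution $h$ of $\Delta h+h=0$ on $\R^2$,
\[
N(R,f)\leq\tfrac12\,\card\{x\in\overline{B(0,R)}:\ f(x)=h(x)=0\}.
\]
\end{lemma}
\begin{proof}
Since $0$ is a regular value of $f$, the outer boundary of a nodal domain contained in $B(0,R)$ is a smooth Jordan curve $\gamma\subset\overline{B(0,R)}$, and distinct domains have disjoint outer boundaries. Let $\Omega$ be the region enclosed by $\gamma$, and let $\partial_{\mathbf n}$ be the outward normal derivative. As $f=0$ on $\gamma$, Green's formula gives
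\[
\int_\gamma h\,\partial_{\mathbf n}f=\int_\Omega(h\Delta f-f\Delta h)=0 .
\]
But $\partial_{\mathbf n}f$ does not vanish on $\gamma$. So $h$ either vanishes identically on $\gamma$ or takes both signs there. In both cases it has at least two zeros on $\gamma$.
\end{proof}

To construct $h$, write the spectral representation of $f$ as $f(x)=\int_0^{2\pi}e^{ix\cdot e_\phi}\zeta(d\phi)$, where $e_\phi=(\cos\phi,\sin\phi)$ and $\zeta$ is a Hermitian Gaussian white noise with intensity $d\phi/2\pi$. To each square integrable $m$ with $m(\phi+\pi)=\overline{m(\phi)}$, associate the field
\[
f_m(x)=\int_0^{2\pi}m(\phi)\,e^{ix\cdot e_\phi}\,\zeta(d\phi).
\]
These fields are real, smooth, jointly Gaussian and jointly stationary. They solve $\Delta f_m+f_m=0$, and $\E[f_m(0)f_{m'}(0)]=\frac1{2\pi}\int_0^{2\pi}m\overline{m'}\,d\phi$. The derivatives $\partial_1$ and $\partial_2$ multiply $m$ by $i\cos\phi$ and $i\sin\phi$ respectively. We take $h=f_m$ with
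\[
m(\phi)=i\sqrt2\sum_{k\geq0}w_k\sin\big((2k+1)\phi\big),\qquad w_k=\frac{\sqrt{15}}{4^{k+1}},\qquad\text{so that}\quad\sum_{k\geq0}w_k^2=1 .
\]
Let $\xi_0=f(0)$. For $n\geq1$, let $\xi_n$ and $\eta_n$ be the values at $0$ of the fields associated with $\sqrt2\cos n\phi$ and $\sqrt2\sin n\phi$, these functions being multiplied by $i$ when $n$ is odd. All these variables are independent standard Gaussians. By the product-to-sum formulas, at the origin we have
\begin{gather*}
f=\xi_0,\qquad\partial_1f=\frac{\xi_1}{\sqrt2},\qquad\partial_2f=\frac{\eta_1}{\sqrt2},\qquad h=\sum_{k\geq0}w_k\eta_{2k+1},\\
\partial_1h=-\sum_{k\geq0}\frac{w_k+w_{k+1}}2\,\eta_{2k+2},\qquad
\partial_2h=-\frac{w_0}{\sqrt2}\,\xi_0+\sum_{k\geq0}\frac{w_k-w_{k+1}}2\,\xi_{2k+2}.
\end{gather*}
So $(f(0),h(0))$ has density $1/(2\pi)$ at $0$. Given $f(0)=h(0)=0$, the derivatives $\partial_1f$, $\partial_2f$, $\partial_1h$, $\partial_2h$ at the origin are independent and centred. Their standard deviations are, in this order,
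\[
\frac1{\sqrt2},\qquad\sqrt{\frac{1-w_0^2}2}=\frac1{4\sqrt2},\qquad\frac58,\qquad\frac38 .
\]
Let $U_1,\dots,U_4$ be independent standard Gaussians. Lemma~\ref{l.sturm} and \eqref{e.kr}, with $V=(f,h)$ and $\mathcal O$ the whole space, give
\[
\nu_{BS}\leq4\pi\cdot\frac12\cdot\frac1{2\pi}\cdot\frac{\E|12\,U_1U_2-5\,U_3U_4|}{32\sqrt2}.
\]
To compute this expectation, we integrate first in $(U_2,U_4)$, and then in $(U_1,U_3)$ in polar coordinates. We find
\[
\frac1{2\pi}\int_0^{2\pi}\sqrt{144\cos^2t+25\sin^2t}\,dt
=\frac{17}2\cdot\frac1{2\pi}\int_0^{2\pi}\Big|1+\frac7{17}e^{2it}\Big|\,dt
=\frac{17}2\sum_{j\geq0}\binom{1/2}j^2\kappa^j,
\]
where $\kappa=49/289$. The last step is Parseval's formula for $(1+\frac7{17}e^{2it})^{1/2}$. The series is at most $1+\frac\kappa4+\frac{\kappa^2}{64(1-\kappa)}<1.043$. Hence
\[
\nu_{BS}\leq\frac{17\times1.043}{64\sqrt2}<0.196,
\]
which proves Theorem~\ref{t.upper}.

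\end{document}
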